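\documentclass{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{A characterization of equidistant sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponce and Santib\'a\~nez asked which closed subsets of the plane are equidistant sets of two disjoint connected closed sets.
We show that they are exactly the connected closed sets which are locally graphs of differences of convex functions.
We also characterize the equidistant sets of arbitrary disjoint closed sets, and the Voronoi diagrams of arbitrary disjoint closed sites, in the plane.
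In $\R^3$ the analogous statement fails even for $C^1$ surfaces, and no affinely invariant characterization exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $A,B\subset\R^n$ be disjoint nonempty closed sets, and let $d_A$ and $d_B$ be the distance functions from them.
The {\it equidistant set} (or {\it midset}) with {\it focal sets} $A$ and $B$ is
$$E(A,B):=\{x\in\R^n \mid d_A(x)=d_B(x)\}.$$
Lines and conics are the classical examples.
The topology of equidistant sets was studied in the 1970s \cite{Be75,Lo76,Wi75}, with the following outcome in the plane.

\begin{theorem}[{\cite[Theorem 1]{Be75}}]\label{bell}
If $A,B\subset\R^2$ are disjoint nonempty connected closed sets, then $E(A,B)$ is a connected topological $1$-manifold.
\end{theorem}

We are concerned with the inverse problem, posed by Ponce and Santib\'a\~nez \cite{PoSa14}: {\it characterize all closed sets of $\R^2$ that can be realized as the equidistant set of two connected disjoint closed sets.}
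Fox and Veerman \cite{FoVe23} point to Theorem \ref{bell} as an answer, and it does determine these sets up to homeomorphism.
It does not decide whether a given curve can be realized.
The von Koch snowflake, for example, cannot, since planar equidistant sets have Hausdorff dimension one \cite{FoVe23}.

Finer necessary conditions come from the singularities of $d_{A\cup B}$, whose singular set contains $E(A,B)$.
This singular set is covered by countably many graphs of differences of convex functions \cite{Za79}; up to isolated points it is even a countable union of such graphs \cite{MiTa24}.
Sufficient conditions have been obtained for special classes.
These include closed convex curves \cite{Vi17}, certain graphs for which one focal set is prescribed \cite{NOSV26,VVOF18}, and polygonal sets, with finite focal sets \cite{Ab20,Al13,VOL20}.

Our aim is to close the gap between the necessary and the sufficient conditions.
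By a {\it delta-convex curve} we mean a nonempty connected closed subset of $\R^2$ which coincides near each of its points, in suitable Cartesian coordinates, with the graph of a difference of two convex functions on an open interval.
In other words, it is a Jordan curve or a properly embedded line that has locally finite total curvature and no cusps.
The problem has the following solution.

\begin{theorem}\label{thm1}
A set $\Gamma\subset\R^2$ is the equidistant set of two disjoint nonempty connected closed sets if and only if it is a delta-convex curve.
In that case the focal sets can be chosen within any prescribed distance of $\Gamma$.
\end{theorem}

\noindent
Thus every piecewise $C^2$ Jordan curve without cusps is an equidistant set, and so are some curves with dense sets of corners turning each way.
A $C^1$ curve whose tangent has infinite variation on a compact arc is not.

Connectedness of the focal sets can also be dropped.
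Curves are then replaced by {\it delta-convex nets}, in which finitely many arcs may leave a point in different directions (Definition \ref{defnet}).

\begin{theorem}\label{thm2}
A set $\Gamma\subset\R^2$ is the equidistant set of two disjoint nonempty closed sets if and only if it is a delta-convex net all of whose points have even degree.
\end{theorem}

The same arguments solve the inverse problem for planar Voronoi diagrams with arbitrary closed sites (Theorem \ref{thm3}).
It follows that all these classes of sets, although defined by the Euclidean metric, are preserved by $C^2$ diffeomorphisms.
This is special to the plane: in $\R^3$ even a linear map can destroy the property of being an equidistant set (Theorem \ref{thm4}).
We do not obtain a characterization in higher dimensions.

The ``only if'' parts combine known ideas from \cite{FoVe23,MiTa24}, and the main work lies in the ``if'' parts.
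There we cover $\Gamma$ by a chain of slightly overlapping discs.
For a polygon, the points where consecutive circles cross can serve as focal points; this device comes from Voronoi meshing \cite{Ab20} (see also \cite{Al13}).
A pair of points produces only a straight line, however, and polygonal approximation is of no direct use, since the two focal sets may collide in the limit.
We keep the chain fixed instead, and interpolate between consecutive discs by a family of discs centered on $\Gamma$, using a convex function that dominates the curvature.
Each disc of the family then touches the boundary of the union on both sides of $\Gamma$.
The focal sets contain these touching points and are made connected by circular arcs, as Vincze did for convex polygons \cite{Vi17}.

Nets are introduced in \S2.
Theorems \ref{thm1} and \ref{thm2} are proved in \S3, the ``if'' parts in \S3.1 and the ``only if'' parts in \S3.2.
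Voronoi diagrams are treated in \S4, and \S5 contains the example in $\R^3$.

\section{Delta-convex nets and Voronoi diagrams}

This section fixes the terminology and records a criterion for recognizing equidistant sets.
We write $\B_r(x)$ for the open ball of radius $r$ about $x$, and $\pi_A(x)$ for the set of points of a closed set $A$ nearest to $x$.

A {\it delta-convex arc} is a planar set which, in suitable Cartesian coordinates, is the graph of a Lipschitz function $h$ on a compact interval such that $h'$ has bounded variation.
Equivalently, $h$ is a difference of two Lipschitz convex functions.
The {\it turn} $\tau$ of the arc is the total variation of its tangent angle, interior corners included.
Such an arc has one-sided tangents everywhere and can be cut into finitely many arcs of arbitrarily small turn.
The turn of its initial part of length $s$ tends to $0$ with $s$.
If $\tau<1$, then the direction of each chord differs from each tangent direction by at most $\tau$.
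In that case the distance from an endpoint grows along the arc at a rate between $\cos\tau$ and $1$.

\begin{definition}\label{defnet}
A nonempty closed set $\Gamma\subset\R^2$ is a {\it delta-convex net} if near each $x\in\Gamma$ it coincides with the union of $m\geq2$ delta-convex arcs that start at $x$ in pairwise different directions.
We call $m$ the {\it degree} of $x$, and the components of $\R^2\setminus\Gamma$ the {\it faces}.
A {\it subdivision} of $\Gamma$ is a locally finite set $V\subset\Gamma$ which contains all points of degree at least three and cuts $\Gamma$ into delta-convex arcs, called {\it edges}.
\end{definition}

\begin{remark}\label{remnet}
Every net has subdivisions whose edges have arbitrarily small turn.
The edges and the faces form locally finite families, and each edge has a face on either side.
Two arcs leaving $x$ in different directions form a single graph near $x$, so the delta-convex curves are exactly the connected nets with all degrees equal to two.
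By the Jordan curve theorem, such a curve has two faces, one on either side of each edge.
More generally, if all degrees are even, then the faces can be colored with two colors so that the two sides of each edge differ: count modulo two the crossings of $\Gamma$ by a path from a base point.
\end{remark}

A {\it system of sites} is a locally finite family $(S_i)$ of at least two pairwise disjoint nonempty closed sets in $\R^n$.
Put $S=\bigcup_iS_i$.
The {\it Voronoi diagram} of the system is the set of all $x$ for which $\pi_S(x)$ meets at least two sites.
Its complement is the disjoint union of the open {\it cells} $\{x\mid\pi_S(x)\subset S_i\}$, so the diagram is closed and nonempty.
For two sites $A,B$ the diagram is $E(A,B)$.

\begin{lemma}\label{celllem}
Let $\Gamma\subset\R^n$ be closed and let $\R^n\setminus\Gamma$ be a disjoint union of open sets $U_i$, such that each point of $\Gamma$ lies on the boundary of at least two of them.
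Let $(S_i)$ be a system of sites with $S_i\subset U_i$, and suppose that $\pi_S(x)$ meets $S_i$ whenever $x\in\partial U_i$.
Then the Voronoi diagram of $(S_i)$ is $\Gamma$.
\end{lemma}

\begin{proof}
The diagram clearly contains $\Gamma$.
Let $z\in U_i$, $j\neq i$ and $b\in\pi_{S_j}(z)$.
The segment $[z,b]$ meets $\partial U_i$ at a point $x\neq z$.
For $a\in\pi_S(x)\cap S_i$ we have
$$|z-a|\leq|z-x|+|x-a|\leq|z-x|+|x-b|=|z-b|.$$
Equality throughout would force $a=b$.
Hence $d_{S_i}(z)<d_{S_j}(z)$ for all $j\neq i$, and $z$ is not in the diagram.
\end{proof}

\section{Characterization of equidistant sets by delta-convexity}

We now prove Theorems \ref{thm1} and \ref{thm2}.
Both directions are formulated for general nets, so that they can be used again in \S4.

\subsection{Construction of focal sets}

The ``if'' parts will be deduced from the following statement.

\begin{proposition}\label{mainprop1}
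Let $\Gamma$ be a delta-convex net and $\varepsilon>0$.
There is a closed set $S\subset\R^2\setminus\Gamma$, lying within distance $\varepsilon$ of $\Gamma$, such that $\pi_S(x)$ meets $U$ for every face $U$ and every $x\in\partial U$.
If $\Gamma$ is a delta-convex curve, then $S$ can be chosen so that $S\cap U$ is connected for both faces $U$.
\end{proposition}

Two lemmas are needed.
The first deals with a single, nearly straight arc, and the second cuts a net into such arcs.

Let $\gamma$ be a delta-convex arc from $v$ to $w$, of length $L$ and turn $\tau$.
Let $D_v$ and $D_w$ be open discs centered at $v$ and $w$ whose boundary circles cross at two points.
Denote the length of the common chord by $\sigma$ and its midpoint by $o$.
We call $(\gamma,D_v,D_w)$ {\it admissible} if $o$ lies between $v$ and $w$ and
\begin{equation}\label{adm}
|o-v|>\sigma,\qquad|o-w|>\sigma,\qquad\tau L\leq\sigma/100.
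\end{equation}
For an admissible triple we use coordinates with origin $o$ whose first axis passes through $v$ and $w$, and we put
$$\eta:=\frac{\sigma}{50L}\leq\frac1{100},\qquad Q_\gamma:=[-2\eta\sigma,2\eta\sigma]\times[-\sigma,\sigma],\qquad N_\gamma:=\overline{\B}_{2\sigma}(o)\supset Q_\gamma.$$

\begin{lemma}\label{arclem}
Let $(\gamma,D_v,D_w)$ be admissible.
For every $x\in\gamma$ there is an open disc $D(x)$ centered at $x$, with $D(v)=D_v$ and $D(w)=D_w$, such that $W_\gamma:=\bigcup_{x\in\gamma}D(x)$ has the following properties.
\begin{enumerate}
\item[(a)] $W_\gamma\subset D_v\cup D_w\cup\inter Q_\gamma$.
\item[(b)] The sets $S^\pm_\gamma:=\{z\in Q_\gamma\setminus W_\gamma\mid\pm z_2>0\}$ are compact and connected.
The arc $\gamma$ cuts $Q_\gamma$ into two parts, one containing $S^+_\gamma$ and the other $S^-_\gamma$.
\item[(c)] Every circle $\partial D(x)$ meets both $S_\gamma^+$ and $S_\gamma^-$.
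\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma(s)=(s,h(s))$, where $s$ ranges over an interval $I\subset[-L,L]$ and $h$ vanishes at both ends of $I$.
The variation of $h'$ is at most $\tau/\cos^2\tau\leq2\tau\leq\eta$.
Let $k$ be the convex function on $I$ which vanishes at both ends and satisfies $k''=|h''|$ in the sense of measures.
Both $h'$ and $k'$ have mean zero and variation at most $\eta$, so
\begin{equation}\label{hk}
|h'|,|k'|\leq\eta,\qquad|h|,|k|\leq\eta L/2=\sigma/100.
\end{equation}
Since $k\leq0$, we may define the radius $r(s)>0$ of $D(\gamma(s))$ by
$$r(s)^2:=|\gamma(s)|^2+\sigma^2/4-2\sigma k(s).$$
At the ends of $I$ this gives the discs $D_v$ and $D_w$, whose boundaries pass through $(0,\pm\sigma/2)$.
A point $z$ lies in $D(\gamma(s))$ exactly when its power
\begin{equation}\label{power}
P(z,s):=|z-\gamma(s)|^2-r(s)^2=|z|^2-\sigma^2/4+2\bigl(\sigma k(s)-z_2h(s)-z_1s\bigr)
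\end{equation}
is negative.

(a) If $|z_1|\geq\eta(\sigma+|z_2|)$, then $P(z,\cdot)$ is monotone by \eqref{hk}.
Such a point lies in $W_\gamma$ only if it lies in $D_v\cup D_w$.
If $|z_1|<\eta(\sigma+|z_2|)$ and $|z_2|\geq\sigma$, then $|z_1s|\leq2\eta L|z_2|=0.04\,\sigma|z_2|$, and hence
$$P(z,s)\geq z_2^2-\sigma^2/4-0.12\,\sigma|z_2|>0\quad\text{for all }s\in I.$$
All remaining points lie in $\inter Q_\gamma$.

(b) For $z\in Q_\gamma$ and $s\in I$, it follows from \eqref{hk} and \eqref{power} that
\begin{equation}\label{powerQ}
|P(z,s)-(z_2^2-\sigma^2/4)|\leq4\eta^2\sigma^2+0.12\,\sigma^2<\sigma^2/8.
\end{equation}
Thus $W_\gamma$ contains all points of $Q_\gamma$ with $|z_2|\leq\sigma/4$ and misses the top and bottom sides of $Q_\gamma$.
In particular $S^\pm_\gamma$ are compact.
By \eqref{adm} and \eqref{hk}, the graph $\gamma$ crosses $Q_\gamma$ from left to right, passing between them.
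Moving a point of $S^+_\gamma$ upward increases its distance from every point of $\gamma$, so it can be joined within $S_\gamma^+$ to the top side.
Hence $S^+_\gamma$ is connected, and likewise $S_\gamma^-$.

(c) Fix $t\in I$, and let all derivatives at $t$ be taken from one fixed side.
For $|\lambda|\leq\sigma$ the function $\sigma k-\lambda h$ is convex.
The point
$$a(\lambda):=\bigl(\sigma k'(t)-\lambda h'(t),\,\lambda\bigr)$$
belongs to $Q_\gamma$, and \eqref{power} shows that $P(a(\lambda),\cdot)$ attains its minimum over $I$ at $t$.
By \eqref{powerQ}, the continuous function $\lambda\mapsto P(a(\lambda),t)$ is negative at $0$ and positive at $\pm\sigma$.
It therefore has zeros $\lambda_-<0<\lambda_+$.
The points $a(\lambda_\pm)$ lie on $\partial D(\gamma(t))$ and in none of the discs, so $a(\lambda_\pm)\in S^\pm_\gamma$.
\end{proof}

\begin{lemma}\label{chainlem}
Let $\Gamma$ be a delta-convex net and $\varepsilon>0$.
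There are a subdivision $V$ and open discs $D_v$ of radii less than $\varepsilon$, centered at the points $v\in V$, such that $(\gamma,D_v,D_w)$ is admissible for every edge $\gamma$ with ends $v,w$, and
\begin{enumerate}
\item[(i)] the discs $N_\gamma$ are pairwise disjoint;
\item[(ii)] $N_\gamma$ meets no edge other than $\gamma$;
\item[(iii)] $N_\gamma\cap\overline D_u=\emptyset$ unless $u$ is an end of $\gamma$;
\item[(iv)] $\overline D_u\cap\overline D_v=\emptyset$ for $u\neq v$, unless $u$ and $v$ are joined by an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau_0=10^{-5}$ and $c=10^{-4}$.
We start from a subdivision $X$ whose edges have turn at most $\tau_0$.
We call these edges {\it branches}, to distinguish them from the edges of $V$.

{\it Step 1: the discs.}
The branches at a point $x\in X$ leave it in different directions.
We can therefore choose first $\beta_x\in(0,1)$ and then $R_x\in(0,\varepsilon)$ so that:
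\begin{itemize}
\item the discs $\overline{\B}_{4R_x}(x)$ are pairwise disjoint, and each meets only the branches ending at its center;
\item a point $p$ of a branch, at arclength at most $2R_x$ from the end $x$, has distance at least $\beta_x|p-x|$ from all other branches;
\item the initial part of length $2R_x$ of each branch at $x$ has turn at most $\tau_0\beta_x/100$.
\end{itemize}
Set $D_x:=\B_{R_x}(x)$ and $\alpha_x:=\beta_xR_x/100$.

Let $e:[0,\ell]\to\R^2$ be the arclength parametrization of a branch from $x$ to $y$.
Let $J=[R_x,\ell-R_y]$, so that $|J|\geq3(R_x+R_y)$, and let $\Gamma_e$ be the union of the other branches.
Fix $\delta>0$ smaller than $\alpha_x/2$, $\alpha_y/2$ and $\dist(e(J),\Gamma_e)/100$.
Consider the sequence
$$\alpha_x,\ \alpha_x/2,\ \alpha_x/4,\ \dots,\ \delta,\ \delta,\ \dots,\ \delta,\ \dots,\ \alpha_y/4,\ \alpha_y/2,\ \alpha_y,$$
in which each of the two geometric progressions has its smallest term in $(\delta/2,\delta]$.
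Use the least number of copies of $\delta$ for which the sum is at least $|J|/2$.
Then multiply all terms by a common factor in $[1/2,1]$ to make the sum equal to $|J|/2$.
We obtain numbers $\rho_1,\dots,\rho_M$ with
$$\rho_{j+1}/\rho_j\in[1/2,2],\qquad\rho_1\in[\alpha_x/2,\alpha_x],\qquad\rho_M\in[\alpha_y/2,\alpha_y].$$
Cut $e(J)$ by points $z_0,\dots,z_M$ into consecutive arcs of lengths $2\rho_1,\dots,2\rho_M$, and let $p_j$ be the midpoint of the arc from $z_{j-1}$ to $z_j$.
We claim that
\begin{equation}\label{far}
\dist(p_j,\Gamma_e)\geq99\rho_j.
\end{equation}
This is clear if $\rho_j\leq\delta$.
Otherwise $\rho_j$ comes from one of the progressions, say the first.
Then $p_j$ is at arclength between $R_x$ and $2R_x$ from $x$, and $\dist(p_j,\Gamma_e)\geq0.99\,\beta_xR_x=99\alpha_x$.

Let $V$ consist of $X$ and of the points $p_j$ of all branches, and set
$$D_{p_j}:=\B_{(1+c)\rho_j}(p_j).$$

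{\it Step 2: the overlaps.}
For $0\leq j\leq M$ let $\gamma_j$ be the edge of $V$ containing $z_j$.
Put $\mu_0=\rho_1$, $\mu_M=\rho_M$, and $\mu_j=\min\{\rho_j,\rho_{j+1}\}$ otherwise.
Fix $j$ and write $\mu=\mu_j$.
Let $v,w$ be the ends of $\gamma_j$ and $R,R'$ the radii of their discs; the smaller radius is $(1+c)\mu$.
The length and the turn of $\gamma_j$ satisfy
\begin{equation}\label{tauL}
\tau L\leq4\tau_0\mu.
\end{equation}
Indeed, $L\leq3\mu$ for $0<j<M$.
For $j=0$ we have $\tau L\leq(\tau_0\beta_x/100)\cdot2R_x=2\tau_0\alpha_x$, and the case $j=M$ is the same.

Since $c\mu\leq R+R'-L\leq3c\mu$ and $0\leq L-|v-w|\leq\tau^2L\leq c\mu$, the number $\omega:=R+R'-|v-w|$ lies in $[c\mu,4c\mu]$.
In particular $\max\{R,R'\}<|v-w|<R+R'$.
So the two circles cross, the midpoint $o$ of their common chord lies between $v$ and $w$, and
$$\omega=\Bigl(R-\sqrt{R^2-\sigma^2/4}\Bigr)+\Bigl(R'-\sqrt{R'^2-\sigma^2/4}\Bigr).$$
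The first bracket lies between $\sigma^2/(8R)$ and $\sigma^2/(4R)$, and similarly for the second.
Hence $2(1+c)\mu\omega\leq\sigma^2\leq8(1+c)\mu\omega$, which gives
$$\mu/100\leq\sigma\leq\mu/15.$$
With \eqref{tauL} we obtain $\tau L\leq\sigma/100$.
The other two inequalities in \eqref{adm} will follow from (ii), because $v$ and $w$ also belong to other edges.

Let $\nu=(w-v)/|w-v|$, and let $s$ be the arclength from $v$ to $z_j$.
Then $|s-R|\leq2c\mu$, $|z_j-v-s\nu|\leq\tau L\leq c\mu$ and $|o-v-R\nu|\leq\omega$.
Therefore $|o-z_j|\leq7c\mu$ and
\begin{equation}\label{Nloc}
N_{\gamma_j}\subset\B_{\mu_j/5}(z_j).
\end{equation}

{\it Step 3: separation.}
Each of the sets $N_{\gamma_j}$ and $\overline D_{p_j}$ lies in one of the discs $\B_{2\rho_i}(p_i)$.
By \eqref{far}, these discs miss the other branches and the corresponding discs of the other branches.
They also miss $\overline D_{x'}$ for $x'\in X\setminus\{x,y\}$, since $|p_i-x'|\geq\max\{99\rho_i,4R_{x'}\}$.
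The discs $\overline D_{x'}$, $x'\in X$, are pairwise disjoint.
It remains to compare the sets attached to the one branch $e$.

The $1$-Lipschitz function $f(q)=|q-x|$ increases along $e$ at a rate of at least $0.999$.
Hence the intervals
$$T_j:=[f(z_j)-\mu_j/5,\ f(z_j)+\mu_j/5],\qquad0\leq j\leq M,$$
are pairwise disjoint and in increasing order, and $f(p_j)$ lies strictly between $T_{j-1}$ and $T_j$.
By \eqref{Nloc}, $f$ maps $N_{\gamma_j}$ into $T_j$.
It maps $\overline D_{p_j}$ into the convex hull of $T_{j-1}\cup T_j$, because $\rho_j\leq2\min\{\mu_{j-1},\mu_j\}$.
It maps $\overline D_x$ into $[0,\max T_0]$, because $f(z_0)\geq R_x-c\mu_0$.
This proves all remaining cases of (i)--(iv) that do not involve $D_y$.
Those involving $D_y$ follow in the same way from the function $|q-y|$.
\end{proof}

With these two lemmas we can assemble the focal sets.

\begin{proof}[Proof of Proposition \ref{mainprop1}]
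Apply Lemma \ref{chainlem} with $\varepsilon/10$ in place of $\varepsilon$, and then Lemma \ref{arclem} to every edge.
Put
$$W:=\bigcup_\gamma W_\gamma\supset\Gamma,\qquad S:=\bigcup_\gamma(S^+_\gamma\cup S^-_\gamma).$$
The second union is locally finite, so $S$ is closed, and it lies within distance $\varepsilon$ of $\Gamma$.
By Lemma \ref{arclem}(a),
\begin{equation}\label{Wcover}
W\subset\bigcup_{u\in V}D_u\cup\bigcup_\gamma\inter Q_\gamma.
\end{equation}
We claim that $S\cap W=\emptyset$.
The sets $S^\pm_\gamma$ miss $W_\gamma$, and with it the two discs at the ends of $\gamma$.
By (i) and (iii) they miss all other discs $D_u$ and all rectangles $Q_{\gamma'}$ with $\gamma'\neq\gamma$.
By Lemma \ref{arclem}(a) they therefore miss every $W_{\gamma'}$, as claimed.

Let $U$ be a face and $x\in\partial U$.
Then $x$ lies on an edge $\gamma$ which has $U$ on one side.
By (ii) and Lemma \ref{arclem}(b), one of the sets $S^\pm_\gamma$ is contained in $U$.
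This set meets $\partial D(x)$ by Lemma \ref{arclem}(c), while $D(x)\subset W$ misses $S$.
Hence $\pi_S(x)$ meets $U$.
This conclusion is unaffected if points outside $W$ are added to $S$.

Now let $\Gamma$ be a delta-convex curve.
Let $\gamma,\gamma'$ be the two edges at a point $v\in V$, let $w,w'$ be their other ends, and put $C=\partial D_v$.
The set $C\cap N_\gamma$ is an arc, symmetric about the line $vw$, which contains $C\cap\overline D_w$.
The same holds for $\gamma'$, and the two arcs are disjoint by (i).
Thus $C\setminus(D_w\cup D_{w'})$ consists of two closed arcs, each running from $Q_\gamma$ to $Q_{\gamma'}$.
In the coordinates of $\gamma$ they start at $(0,\sigma/2)$ and $(0,-\sigma/2)$, and they meet $N_\gamma$ only in $\{z_2>0\}$ and $\{z_2<0\}$, respectively.

On each of them take the subarc from its last point in $Q_\gamma$ to the first subsequent point in $Q_{\gamma'}$.
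By \eqref{Wcover}, (iii) and (iv), these two subarcs miss $W$.
They join $S^+_\gamma$ and $S^-_\gamma$, respectively, to $S^+_{\gamma'}\cup S^-_{\gamma'}$, and each stays in one face.
Add these subarcs to $S$ for all $v\in V$; the set remains closed and within distance $\varepsilon$ of $\Gamma$.
Each face $U$ contains exactly one of $S^\pm_\gamma$ for every edge $\gamma$, and those belonging to consecutive edges are now joined.
Hence $S\cap U$ is connected.
\end{proof}

\begin{proof}[Proof of the ``if'' parts of Theorems \ref{thm1} and \ref{thm2}]
Color the faces as in Remark \ref{remnet}, and let $U_1$ and $U_2$ be the unions of the faces of either color.
Take $S$ from Proposition \ref{mainprop1}.
The sets $A=S\cap U_1$ and $B=S\cap U_2$ are nonempty and disjoint, and they are closed because $S$ misses $\Gamma$.
Lemma \ref{celllem} gives $E(A,B)=\Gamma$.
If $\Gamma$ is a delta-convex curve, then $A$ and $B$ are connected.
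\end{proof}

\subsection{Local structure of equidistant sets}

The ``only if'' parts rest on the next proposition.

\begin{proposition}\label{mainprop2}
The Voronoi diagram of a system of sites in $\R^2$ is a delta-convex net, and the two sides of each edge lie in different cells.
\end{proposition}

The initial directions of the arcs are found as in \cite{FoVe23}, and the reduction to two small pieces of the sites is taken from \cite{MiTa24}.
The latter paper goes on to use the implicit function theorem of \cite{VeZa89}.
For our purpose the following elementary statement suffices.

\begin{lemma}\label{graphlem}
Let $A\subset\{z_2>0\}$ and $B\subset\{z_2<0\}$ be nonempty compact sets in $\R^2$.
Then $E(A,B)$ is the graph of a difference $h$ of two convex functions on $\R$.
Moreover $d_A<d_B$ above the graph and $d_A>d_B$ below it.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $|z_2|\geq\kappa$ on $A\cup B$.
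The function
$$f_A(z):=\tfrac12\bigl(|z|^2-d_A(z)^2\bigr)=\max_{a\in A}\bigl(\langle z,a\rangle-\tfrac12|a|^2\bigr)$$
is convex and increases in $z_2$ at a rate of at least $\kappa$.
Likewise $f_B$ is convex and decreases in $z_2$ at a rate of at least $\kappa$.
So on each vertical line $f_A-f_B$ has exactly one zero $(t,h(t))$, and it is positive above that zero and negative below it.
The function
$$\psi(t):=f_A(t,h(t))=\min_{s\in\R}\max\{f_A(t,s),f_B(t,s)\}$$
is convex.
Solving $f_A(t,h(t))=\psi(t)$ for $h(t)$ gives
$$h(t)=\min_{a\in A}\frac{\psi(t)-ta_1+|a|^2/2}{a_2}.$$
Since $1/a_2\leq1/\kappa$, the function $h-\psi/\kappa$ is a minimum of concave functions, and is therefore concave.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop2}]
Let $\Gamma$ be the diagram of $(S_i)$.
We examine it near one of its points, which we take as the origin.
The set $K=\pi_S(0)$ lies on a circle $C$ of positive radius, and the sites divide it into finitely many, and at least two, disjoint compact parts.
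Call a component of $C\setminus K$ a {\it mixed gap} if its endpoints belong to different sites.
There are finitely many mixed gaps, since the parts are at positive distance from one another.
There are at least two, since each of the two arcs of $C$ between points of different parts contains one.
Let $e_1,\dots,e_m$ be the unit vectors pointing to their midpoints.

For a unit vector $e$, let $K_e$ be the set of maximum points of $\langle\cdot,e\rangle$ on $K$.
If $e=e_l$, then $K_e$ consists of the two endpoints of the $l$-th mixed gap.
For any other $e$, the set $K_e$ lies in a single site.
We shall use the following fact:
\begin{equation}\label{limit}
\text{if }z_\nu\to0,\ \ z_\nu/|z_\nu|\to e,\ \ a_\nu\in\pi_S(z_\nu)\text{ and }a_\nu\to a,\text{ then }a\in K_e.
\end{equation}
Indeed, $a\in K$ by continuity.
For $b\in K$, the inequalities $|a_\nu-z_\nu|\leq|b-z_\nu|$ and $|a_\nu|\geq|b|$ give $\langle a_\nu-b,z_\nu\rangle\geq0$, whence $\langle a-b,e\rangle\geq0$.

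By \eqref{limit} and local finiteness of the sites, points of $\Gamma$ can approach the origin only in the directions $e_1,\dots,e_m$.
Fix $l$, and let $a\in S_i$ and $b\in S_j$ be the endpoints of the $l$-th mixed gap.
Put
$$A=S_i\cap\overline{\B}_{|a-b|/3}(a),\qquad B=S_j\cap\overline{\B}_{|a-b|/3}(b).$$
By \eqref{limit} there is a narrow open cone about $e_l$ such that $\pi_S(z)\subset A\cup B$ for all its points $z$ near the origin.
In this region $\Gamma$ coincides with $E(A,B)$, and the cells of $S_i$ and $S_j$ coincide with $\{d_A<d_B\}$ and $\{d_A>d_B\}$.

The line $\R e_l$ is the perpendicular bisector of $[a,b]$, so it separates $A$ from $B$.
By Lemma \ref{graphlem}, $E(A,B)$ is a delta-convex graph over this line, and it passes through the origin.
If $e\neq e_l$ is close to $e_l$, then $K_e$ is $\{a\}$ or $\{b\}$, according to the side on which $e$ lies.
By \eqref{limit}, small positive multiples of $e$ lie on the corresponding side of the graph.
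Hence one half of the graph leaves the origin exactly in the direction $e_l$.

Thus near the origin $\Gamma$ consists of $m\geq2$ delta-convex arcs with the initial directions $e_1,\dots,e_m$, and each of them separates two different cells.
\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorems \ref{thm1} and \ref{thm2}]
By Proposition \ref{mainprop2}, $E(A,B)$ is a delta-convex net.
The two cells alternate around each of its points, so all degrees are even.
If $A$ and $B$ are connected, then Theorem \ref{bell} shows that the net is connected and that all degrees equal two.
It is then a delta-convex curve by Remark \ref{remnet}.
\end{proof}

\section{The inverse problem for Voronoi diagrams}

The propositions of \S3 allow any number of sites, and so they also identify the planar Voronoi diagrams.

\begin{theorem}\label{thm3}
A set $\Gamma\subset\R^2$ is the Voronoi diagram of a system of sites if and only if it is a delta-convex net in which the two sides of each edge lie in different faces.
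In that case the sites can be chosen so that the cells are exactly the faces.
\end{theorem}

None of our three characterizations depends on the Euclidean structure, which leads to the following invariance.

\begin{corollary}\label{invcor}
Each of the classes of sets described in Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} is invariant under $C^2$ diffeomorphisms of $\R^2$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm3}]
Necessity follows from Proposition \ref{mainprop2}, since each face lies in one cell.
Conversely, take $S$ from Proposition \ref{mainprop1}.
The sets $S\cap U$, where $U$ runs over the faces, are nonempty and closed, and they form a locally finite family.
By Lemma \ref{celllem} their diagram is $\Gamma$.
Each face $U$ lies in one cell and contains the site $S\cap U$, so it is the cell of that site.
\end{proof}

\begin{proof}[Proof of Corollary \ref{invcor}]
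Let $\Phi$ be a $C^2$ diffeomorphism and $\gamma$ a delta-convex arc parametrized by arclength.
The velocity $D\Phi(\gamma)\gamma'$ has bounded variation and is bounded away from zero.
So a short initial part of $\Phi(\gamma)$ has small turn and is a delta-convex arc.
Different initial directions are mapped to different directions.
Thus $\Phi$ maps nets to nets, and the remaining conditions in the three theorems are topological.
\end{proof}

\section{A counterexample in dimension three}

Neither Theorem \ref{thm1} nor Corollary \ref{invcor} extends to surfaces.
The obstruction is that a delta-convex surface can bend by a fixed total amount across arbitrarily thin strips.

\begin{theorem}\label{thm4}
There is a compactly supported function $\varphi\in C^1(\R^2)$, which is a difference of two convex functions, with the following properties.
\begin{enumerate}
\item[(a)] The graph of $\varphi$ is not the equidistant set of any two disjoint nonempty closed sets in $\R^3$.
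\item[(b)] For all small $\varepsilon>0$, the graph of $\varepsilon\varphi$ is the equidistant set of two disjoint nonempty connected closed sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\zeta\in C_c^\infty((-1,1))$ with $\zeta\geq0$ and $\int\zeta=10$, and $\chi\in C^\infty_c((1/2,2))$ with $\chi=1$ near $1$.
For $j\geq1$ put $t_j=4^{-j}$ and $Z_j(s)=j^{-2}\zeta(s)\sin js$.
The functions $Z_j$ are bounded in $C^2$ and tend to zero in $C^1$, while
\begin{equation}\label{Zlim}
\int|Z_j''|\,ds\to\frac{20}{\pi}>\pi.
\end{equation}
Define
$$\varphi(x):=\sum_{j\geq1}t_j^2\,Z_j(x_1/t_j^2)\,\chi(x_2/t_j).$$
The summands have disjoint supports, which shrink to the origin, and their gradients tend to zero uniformly.
So $\varphi$ is $C^1$, it is smooth off the origin, and $\varphi(0)=0$, $\nabla\varphi(0)=0$.

The function $k_0(x)=(x_1^2+x_2^4)^{1/2}+x_2^2$ is convex and smooth off the origin, and its Hessian is positive definite where $x_2\neq0$.
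On the support of the $j$-th summand, the substitution $x=(t_j^2y_1,t_jy_2)$ turns $Ck_0\pm\varphi$ into $t_j^2\bigl(Ck_0(y)\pm Z_j(y_1)\chi(y_2)\bigr)$.
Hence, for a large constant $C$, the continuous functions $Ck_0\pm\varphi$ have nonnegative Hessians off the origin, and so they are convex.
In particular $\varphi$ is a difference of convex functions.

(a) Suppose that the graph equals $E(A,B)$.
Write $\gamma(x)=(x,\varphi(x))$, $r=d_A\circ\gamma=d_B\circ\gamma$ and $\psi=(|\gamma|^2-r^2)/2$.
If $p=(p',p_3)$ is a point of $A\cup B$ nearest to $\gamma(x)$, then the function
\begin{equation}\label{touch}
y\mapsto\psi(y)-p_3\varphi(y)-\langle p',y\rangle=\tfrac12\bigl(|\gamma(y)-p|^2-r(y)^2-|p|^2\bigr)
\end{equation}
attains its minimum at $x$.

Let $x$ be a point where the locally Lipschitz function $\psi$ is differentiable, and let $a\in\pi_A(\gamma(x))$ and $b\in\pi_B(\gamma(x))$.
By \eqref{touch},
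$$\nabla\psi(x)=a'+a_3\nabla\varphi(x)=b'+b_3\nabla\varphi(x).$$
As $x\to0$, both $a'$ and $b'$ are therefore $\nabla\psi(x)+o(1)$, and both $a_3^2$ and $b_3^2$ are $r(0)^2-|\nabla\psi(x)|^2+o(1)$.
On the other hand, $|a-b|$ stays bounded away from zero, because $A$ and $B$ are closed and disjoint.
It follows that, for $x$ near $0$, the numbers $a_3$ and $b_3$ have opposite signs and are bounded away from zero, and that
\begin{equation}\label{height}
|a_3|,\,|b_3|=(1+o(1))\sqrt{r(0)^2-|\nabla\psi(x)|^2}.
\end{equation}
A suitable convex combination of the functions \eqref{touch} for $p=a$ and $p=b$ does not contain $\varphi$.
So $\psi$ has a supporting affine minorant at almost every point near $0$, and hence is convex near $0$.

Let $q=\lim_{t\downarrow0}(\psi(0,t)-\psi(0))/t$, and let $x\to0$ within the horn $\{x_2>0,\ |x_1|\leq4x_2^2\}$.
By convexity,
$$\psi(x)-\psi(0)\leq\langle\nabla\psi(x),x\rangle\leq\psi(2x)-\psi(x).$$
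Both outer terms are $qx_2+o(x_2)$, so $\partial_2\psi(x)\to q$.
In the horn we may therefore replace the square root in \eqref{height} by $\sqrt{\varrho^2-(\partial_1\psi)^2}$, where $\varrho=\sqrt{r(0)^2-q^2}>0$.

For large $j$ choose $t$ with $\chi(t/t_j)=1$ such that $\psi$ is differentiable at almost every point of the segment $[-t_j^2,t_j^2]\times\{t\}$.
This segment lies in the horn, and the convex function $\psi(\cdot,t)$ is twice differentiable almost everywhere on it.
At such points \eqref{touch} gives $\partial_{11}\psi\geq p_3\,\partial_{11}\varphi$ for both $p=a$ and $p=b$.
Thus, almost everywhere on the segment and uniformly as $j\to\infty$,
$$|\partial_{11}\varphi|\leq(1+o(1))\frac{\partial_{11}\psi}{\sqrt{\varrho^2-(\partial_1\psi)^2}}=(1+o(1))\,\partial_1\arcsin\frac{\partial_1\psi}{\varrho}.$$
The arcsine is nondecreasing along the segment and takes values in $[-\pi/2,\pi/2]$.
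Integration yields $\int|Z_j''|\,ds\leq\pi+o(1)$, which contradicts \eqref{Zlim}.

(b) Let $k$ be the product of $Ck_0$ with a smooth compactly supported function equal to $1$ near the support of $\varphi$.
If $\varepsilon$ is small, then
$$u_\lambda(y):=\tfrac12|y|^2+\varepsilon k(y)-\lambda\varepsilon\varphi(y)$$
is convex for all $|\lambda|\leq1$.
This time put $\gamma(y)=(y,\varepsilon\varphi(y))$ and $r^2=1/4+\varepsilon^2\varphi^2-2\varepsilon k$.
For $z=(z',z_3)$ we have
$$P(z,y):=|z-\gamma(y)|^2-r(y)^2=|z'-y|^2+z_3^2-\tfrac14+2\varepsilon\bigl(k(y)-z_3\varphi(y)\bigr).$$
Let $A$ be the set of all $z$ with $z_3\geq1/4$ and $P(z,\cdot)\geq0$, and define $B$ in the same way with $z_3\leq-1/4$.
These sets are closed and disjoint.
For small $\varepsilon$, the set $A$ lies above the graph, contains $\{z_3\geq1\}$, and contains the upward vertical ray from each of its points.
So $A$ is connected, and the same argument applies to $B$.

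For $x\neq0$ and $|\lambda|\leq1$, put $a(\lambda)=(\nabla u_\lambda(x),\lambda)$.
By convexity of $u_\lambda$, the function $P(a(\lambda),\cdot)$ attains its minimum at $x$.
The minimum value is $\lambda^2-1/4+O(\varepsilon)$, uniformly in $x$.
It therefore vanishes for some $\lambda\in(1/4,1)$ and for some $\lambda\in(-1,-1/4)$.
Hence $d_A(\gamma(x))=d_B(\gamma(x))=r(x)$, and by continuity this also holds for $x=0$.
Lemma \ref{celllem} now shows that $E(A,B)$ is the graph of $\varepsilon\varphi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab20}
A.~Abdelkader, C.~L.~Bajaj, M.~S.~Ebeida, A.~H.~Mahmoud, S.~A.~Mitchell, J.~D.~Owens and A.~A.~Rushdi,
{\it VoroCrust: Voronoi meshing without clipping},
ACM Trans. Graph. {\bf 39} (2020); arXiv:1902.08767.

\bibitem{Al13}
G.~Aloupis, H.~P\'erez-Ros\'es, G.~Pineda-Villavicencio, P.~Taslakian and D.~Trinchet,
{\it Fitting Voronoi diagrams to planar tesselations},
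arXiv:1308.5550.

\bibitem{Be75}
H.~Bell,
{\it Some topological extensions of plane geometry},
Rev. Colombiana Mat. {\bf 9} (1975), 125--153.

\bibitem{FoVe23}
L.~S.~Fox and J.~J.~P.~Veerman,
{\it Equidistant sets on Alexandrov surfaces},
Differential Geom. Appl. {\bf 90} (2023); arXiv:2205.09155.

\bibitem{Lo76}
L.~D.~Loveland,
{\it When midsets are manifolds},
Proc. Amer. Math. Soc. {\bf 61} (1976), 353--360.

\bibitem{MiTa24}
T.~Miura and M.~Tanaka,
{\it Delta-convex structure of the singular set of distance functions},
Comm. Pure Appl. Math. {\bf 77} (2024); arXiv:2204.10449.

\bibitem{NOSV26}
\'A.~Nagy, M.~Ol\'ah, M.~Stoika and Cs.~Vincze,
{\it On a special class of equidistant sets in the Euclidean space},
arXiv:2605.22451.

\bibitem{PoSa14}
M.~Ponce and P.~Santib\'a\~nez,
{\it On equidistant sets and generalized conics: the old and the new},
Amer. Math. Monthly {\bf 121} (2014), 18--32.

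\bibitem{VeZa89}
L.~Vesel\'y and L.~Zaj\'i\v{c}ek,
{\it Delta-convex mappings between Banach spaces and applications},
Dissertationes Math. {\bf 289} (1989).

\bibitem{Vi17}
Cs.~Vincze,
{\it On convex closed planar curves as equidistant sets},
arXiv:1705.07119.

\bibitem{VOL20}
Cs.~Vincze, M.~Ol\'ah and L.~Lengyel,
{\it On equidistant polytopes in the Euclidean space},
Involve {\bf 13} (2020), 577--595.

\bibitem{VVOF18}
Cs.~Vincze, A.~Varga, M.~Ol\'ah and L.~F\'ori\'an,
{\it On computable classes of equidistant sets: equidistant functions},
Miskolc Math. Notes {\bf 19} (2018), 677--689.

\bibitem{Wi75}
J.~B.~Wilker,
{\it Equidistant sets and their connectivity properties},
Proc. Amer. Math. Soc. {\bf 47} (1975), 446--452.

\bibitem{Za79}
L.~Zaj\'i\v{c}ek,
{\it On the differentiation of convex functions in finite and infinite dimensional spaces},
Czechoslovak Math. J. {\bf 29} (1979), 340--348.

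\end{thebibliography}

\end{document}
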